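\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frX}{\mathfrak X}
\newcommand{\frB}{\mathfrak B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\hk}{\hat\kappa}

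\begin{document}

\title[Uniqueness of the analytic torsion]{Uniqueness of the Analytic Torsion among Determinants of Natural Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which products of powers of $\zeta$-regularized determinants of natural Laplace-type operators are independent of the Riemannian metric, or depend on it only through a local anomaly. In odd dimension $d\ge3$ the only such products of self-dual operators are the powers of the analytic torsion. In even dimension $d\ge4$ there are only the McKean--Singer cancellations of twisted Dirac operators. It suffices to test the condition on one open set of metrics on one manifold, with any flat bundle as coefficients, and there are no further non-linear relations between the determinants. We also show that the only further products with a local conformal anomaly come from the conformal Laplacian, the Dirac operator and the half-torsion. On a K\"ahler manifold the only non-trivial products with a local anomaly come from holomorphic torsions.
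\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be a flat complex vector bundle over a closed oriented manifold $M$ of odd dimension $d$. A Riemannian metric gives Laplacians $\Delta_j$ on $E$-valued $j$-forms, and their $\zeta$-regularized determinants are non-local functionals of the metric. Ray and Singer \cite{RS1} discovered that, for $E$ unitary and acyclic, the product
\begin{equation}\label{E:RS}
 \prod_{j=0}^d\Det(\Delta_j)^{(-1)^jj}
\end{equation}
does not depend on the metric. Cheeger \cite{Ch} and M\"uller \cite{Mu} identified it with a power of the Reidemeister torsion.

For a non-unitary bundle, Braverman and Kappeler \cite{BK} took $\Delta_j$ to be the restriction to $j$-forms of the square of the odd signature operator. They proved that \eqref{E:RS}, completed by a finite dimensional factor, is a metric independent quadratic form on the determinant line of the cohomology. The torsion of Cappell and Miller \cite{CM} is dual to this form, and Burghelea and Haller \cite{BH} defined a related invariant with the help of a bilinear form on $E$. All these constructions use the same bundles and the same exponents.

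One would like to know whether another choice could have worked. For invariants given by local formulas the corresponding question was asked by Singer, and the answer is that there are only the characteristic numbers, see \cite{Gi}. Determinants are the basic non-local spectral invariants, see the surveys \cite{Ro,Lo}. Among the operators $\Delta_j$ the exponents in \eqref{E:RS} are suggested by a telescoping variation formula. But there are infinitely many other natural Laplacians, and the absence of a visible cancellation between their non-local variations proves nothing.

The same question arises for two other families of anomaly formulas. The determinants of the conformal Laplacian and of the squared Dirac operator \cite{PR,BO}, and Cheeger's half-torsion \cite{Br}, have a local conformal variation. The holomorphic torsion \cite{RS2} has a local variation with respect to the K\"ahler metric \cite{BGS}.

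The purpose of this paper is to show that, for natural Laplace-type operators, these lists are complete. We know of no earlier classification of this kind that goes beyond differential forms.

\subsection{Natural Laplacians}
From now on $d\ge3$ is arbitrary. A \emph{type} $V=(V,\rho,\Psi)$ consists of a finite dimensional complex representation $\rho$ of $\Spin(d)$ and an equivariant linear map $\Psi$ from algebraic curvature tensors to $\End V$. It defines the operator
\[
 P_V=-\tr_g\nabla^2+\Psi(R^g)
\]
on the associated bundle, twisted by a flat bundle $E\neq0$. The manifold $M$ is closed and oriented, and spin if spinorial representations occur. These are the natural Laplace-type operators that are homogeneous under constant rescaling of the metric, cf.\ \cite{ABP}. They include the Bochner and Lichnerowicz Laplacians on all tensor bundles. We write
\begin{itemize}
\item $\Lambda^j$ for the type of the Hodge Laplacian, which is the operator $\Delta_j$ of \cite{BK};
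\item $S\otimes W$ and $S^\pm\otimes W$ for the types of the square of the Dirac operator twisted by a representation $W$;
\item $Y$ for the type of the conformal Laplacian.
\end{itemize}

A type is \emph{simple} if no non-zero proper subspace is invariant under $\rho$ and all values of $\Psi$. A \emph{class} is a finite complex linear combination $\kappa=\sum\kappa_i[V_i]$ of isomorphism classes of simple types. Any type $V$ has a class $[V]$, the sum of its composition factors. The \emph{dual} type is $V^\vee=(V^*,\rho^*,\Psi^t)$, and this defines $\kappa^\vee$. Real self-adjoint operators have self-dual types, and so do $\Lambda^j$, $S$ and $Y$.

Let $\cU$ be a non-empty open set of metrics in the $C^\infty$-topology. Let $\lambda\ge0$ be such that, for $g\in\cU$, none of the finitely many operators under consideration has an eigenvalue of absolute value $\lambda$. Denote by $L_V(g)$ the logarithm of the $\zeta$-regularized determinant of $P_V$ on the spectral subspace of eigenvalues of absolute value greater than $\lambda$. For invertible operators one takes $\lambda=0$. The choice of an Agmon angle changes $L_V$ only by an element of $2\pi i\ZZ$. Set $L_\kappa=\sum\kappa_iL_{V_i}$.

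A functional $L$ on $\cU$ is \emph{local} if $d^2L_g(h_1,h_2)=0$ for all $g\in\cU$ and all $h_1,h_2$ with disjoint supports. It is \emph{conformally local} if this holds whenever, in addition, $h_1=ug$ for a function $u$. A constant is local, and so is any functional whose first variation is given by a local formula.

For $d$ odd let $Z_d$ be the line spanned by $\sum(-1)^jj[\Lambda^j]$. For $d$ even let $Z_d$ be the span of the classes $[S^+\otimes W]-[S^-\otimes W]$.

\begin{Thm}\label{T:main}
If $L_\kappa$ is local on $\cU$, then $\kappa+\kappa^\vee\in Z_d$.
\end{Thm}

Conversely, for $d$ odd and invertible $\Delta_j$, the product \eqref{E:RS} is metric independent by \cite{RS1,BK}. For $d$ even the classes in $Z_d$ have $L_\kappa=0$, since $D^-D^+$ and $D^+D^-$ have the same non-zero spectrum \cite{MS}. Thus for $\kappa=\kappa^\vee$ the classification is complete. The same is true for all $\kappa$ if $E\simeq E^*$, because then $L_\kappa=L_{\kappa^\vee}$.

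\begin{Thm}\label{T:conf}
If $L_\kappa$ is conformally local on $\cU$, then $\kappa+\kappa^\vee$ lies in the span of $Z_d$, $[Y]$, $[S]$ and, for $d$ even, the half-torsion class
\[
 H=\sum_{j<d/2}(-1)^j\big(\tfrac d2-j\big)[\Lambda^j].
\]
\end{Thm}

In the \emph{K\"ahler case}, $M$ is a compact complex manifold of dimension $n\ge2$, $d=2n$, and $\cU$ is open in a K\"ahler class. A type consists of a representation of $U(n)$ and an equivariant map $\Psi$ on K\"ahler curvature tensors. Locality refers to variations $i\partial\bar\partial u_1$, $i\partial\bar\partial u_2$ with $\supp u_1\cap\supp u_2=\emptyset$. Let $\Lambda^{0,j}\otimes W$ be the type of twice the Dolbeault Laplacian with coefficients in the holomorphic bundle associated to a representation $W$. Let $Z^{\rm hol}_n$ be the span of all classes
\[
 \sum_j(-1)^j[\Lambda^{0,j}\otimes W],\qquad \sum_j(-1)^jj\,[\Lambda^{0,j}\otimes W].
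\]
The first has $L_\kappa=0$ and the second gives the holomorphic torsion.

\begin{Thm}\label{T:hol}
In the K\"ahler case, if $L_\kappa$ is local on $\cU$, then $\kappa+\kappa^\vee\in Z^{\rm hol}_n$.
\end{Thm}

The converses of Theorems \ref{T:conf} and \ref{T:hol}, for unitary $E$ and invertible operators, are the anomaly formulas of \cite{BO,Br,BGS}. Finally, nothing new appears if one allows non-linear expressions.

\begin{Thm}\label{T:nonlin}
Let $\Phi$ be a holomorphic function of $m$ variables, or a smooth function if the $L_{V_i}$ are real. Suppose that $\Phi(L_{V_1},\dots,L_{V_m})$ satisfies the hypothesis of one of Theorems \ref{T:main}--\ref{T:hol}. Then, for every $g\in\cU$, the conclusion of that theorem holds for
\[
 \kappa=\sum_i\partial_i\Phi\big(L_{V_1}(g),\dots,L_{V_m}(g)\big)\,[V_i].
\]
\end{Thm}

In particular, in odd dimension the Ray--Singer relation is the only functional relation between the determinants of self-dual natural Laplacians.

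The proofs go as follows. We differentiate the determinant at $N$ nearby points and continue the result analytically to complex polygons with null sides. The leading singularity there is the trace of a product of explicit matrices, so locality becomes a statement of finite dimensional representation theory. Null polygon limits of correlation functions are used in physics, see \cite{AEKMS}. Our results can be regarded as rigorous relatives, with no unitarity assumption, of the restrictions on massless particles found by Weinberg and Witten \cite{WW} and of Siegel's list of free conformal fields \cite{Si}. We use no results from these papers.

We do not treat operators of higher order or with non-scalar symbol. Homogeneity cannot simply be dropped: the Witten deformation by the function $\Scal$ gives other natural Laplacians with the same torsion.

\section{The Finite Dimensional Problem}\label{S:fd}

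In this section we attach to each type a family of matrices, which turns out to be a product of a rotation and a correction term, and we classify the resulting modules. We treat the Riemannian and the K\"ahler cases together.

\subsection{Notation}
Extend the Euclidean product bilinearly to $\CC^d$ and write $a^2=a\cdot a$. Put
\[
 (a\wedge b)v=(a\cdot v)b-(b\cdot v)a .
\]
In the Riemannian case let $\frg=\mathfrak{so}(d,\CC)$, and let $\frX$ be the set of all $a\wedge b$ with $a,b\in\CC^d$ orthonormal. In the K\"ahler case let $\frg=\mathfrak{gl}(n,\CC)$ be the commutant of the complex structure $J$ in $\mathfrak{so}(d,\CC)$, where $Je_{2j-1}=e_{2j}$, and let $\frX=\{a\wedge Ja:a^2=1\}$. Let $G$ be the simply connected complex group with Lie algebra $\frg$. In both cases $\frX$ is a single $G$-orbit that spans $\frg$, and it contains the elements $X_j=e_{2j-1}\wedge e_{2j}$.

For $X=a\wedge b$ put $|X|^2=a^2b^2-(a\cdot b)^2$ and
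\[
 R_X(u,v)=-(Xu\cdot v)X,\qquad K_X=\Psi(R_X).
\]
Thus $R_{X_1}$ is the curvature tensor of the product of the unit $2$-sphere and a flat space. The tensors $R_X$, $X\in\frX$, span all curvature tensors, respectively all K\"ahler curvature tensors, because the sectional, respectively holomorphic sectional, curvature determines the tensor. Hence the matrices $K_X$ determine $\Psi$. Note that $K_X$ commutes with $\rho(X)$. The Weitzenb\"ock formulas \cite[Ch.~II]{LM} read, for $X\in\frX$,
\begin{equation}\label{E:weitz}
 K_X=-\rho(X)^2\ \text{ on }\Lambda^j,\qquad
 K_X=\tfrac12-2\rho_S(X)\otimes\rho_W(X)\ \text{ on }S\otimes W .
\end{equation}
In the K\"ahler case $S=\bigoplus_j\Lambda^{0,j}\otimes(\Lambda^{n,0})^{1/2}$ as a representation of $G$, and the squares of twisted Dirac operators are twice the Dolbeault Laplacians.

\subsection{The algebra $\frB$}
For $X\in\frX$ and $\theta\in\CC$ define
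\begin{equation}\label{E:A}
\begin{aligned}
 A(X,\theta)&=1+\sin\theta\,\rho(X)-(1-\cos\theta)K_X,\\
 B(X,\theta)&=\rho(e^{-\theta X})A(X,\theta).
\end{aligned}
\end{equation}
Fix pairwise non-isomorphic simple types $V_1,\dots,V_m$. Let $\frB$ be the algebra generated by all $B(X,\theta)$, acting on $V_1\oplus\dots\oplus V_m$.

\begin{Lem}\label{L:blocks}
We have $\frB=\prod_W\End W$, where $W$ runs over the simple $\frB$-modules. Each $W$ carries a representation $\rho_W$ of $G$. For each $i$ there are a unique $W$ and an irreducible representation $U_i$ of $G$ such that $V_i=U_i\otimes W$ as a representation of $G$, with $\frB$ acting on the second factor.
\end{Lem}

\begin{proof}
The algebra $\frB$ is normalized by $\rho(G)$, and together they act irreducibly on $V_i$. The subspace $\operatorname{rad}(\frB)V_i$ is proper and invariant under both, so it is zero. Hence $\frB$ is semisimple. The connected group $G$ preserves its simple factors, so each $V_i$ is isotypic, $V_i=U_i\otimes W$.

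Derivations of $\End W$ are inner. The action of $\frg$ on $\End W$ therefore comes from a homomorphism $\frg\to\mathfrak{sl}(W)$, which integrates to $\rho_W$. The operator $\rho(\gamma)(1\otimes\rho_W(\gamma))^{-1}$ commutes with $\End W$, and so defines a representation on $U_i$. It is irreducible because $V_i$ is simple.
\end{proof}

We call the set of $V_i$ with a given $W$ a \emph{block}. In the K\"ahler case we are free to multiply $\rho_W$ by a character of $G$.

\begin{Prop}\label{P:kinds}
With a suitable choice of this character, each block is of one of the following kinds.
\begin{enumerate}
\item[(a)] $W=\CC$ is the trivial representation, and every $V_i$ is an irreducible summand of the exterior algebra with its Hodge type.
\item[(b)] Every $U_i$ is an irreducible summand of $S$, and $V_i=U_i\otimes W$ has the Dirac type.
\item[(c)] The block consists of one type, and $U_i$ is trivial.
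\end{enumerate}
\end{Prop}

\begin{proof}
Fix $X\in\frX$ and put $C(\theta)=\rho_W(e^{\theta X})B(X,\theta)|_W$. Then $C(0)=1$, $C'(0)=\rho_W(X)$, and on $V_i$
\begin{equation}\label{E:factor}
 A(X,\theta)=\rho_{U_i}(e^{\theta X})\otimes C(\theta).
\end{equation}
Write the eigenvalues of $\rho_{U_i}(X)$ as $\sqrt{-1}\,s$. The left hand side of \eqref{E:factor} is a trigonometric polynomial with frequencies in $\{-1,0,1\}$. Hence $C$ is an exponential polynomial whose set of frequencies $\Sigma\ne\emptyset$ satisfies
\[
 s+\Sigma\subset\{-1,0,1\}
\]
for every such $s$. In the Riemannian case $\Sigma=-\Sigma$, since $X$ is conjugate to $-X$. In the K\"ahler case we choose the character so that $\max\Sigma=-\min\Sigma$. Every coordinate of the highest weight of $U_i$ occurs among the numbers $s$. There are three possibilities.

If $\Sigma=\{0\}$, then $C=1$. So $\rho_W$ is trivial, all $B(X,\theta)$ act as $1$, and $W=\CC$. Differentiating \eqref{E:factor} twice at $\theta=0$ gives $K_X=-\rho(X)^2$. The highest weight of $U_i$ has coordinates in $\{0,\pm1\}$, so $U_i$ is a summand of the exterior algebra. By \eqref{E:weitz} this is (a).

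If $\Sigma=\{\pm\frac12\}$, then $s=\pm\frac12$, so $U_i$ is a summand of $S$. Moreover
\[
 C(\theta)=\cos\tfrac\theta2+2\sin\tfrac\theta2\,\rho_W(X).
\]
At $\theta=\pi$ equation \eqref{E:factor} becomes $1-2K_X=4\rho_{U_i}(X)\otimes\rho_W(X)$. By \eqref{E:weitz} this is (b).

If $\Sigma\supset\{\pm1\}$, then $s=0$ and $U_i$ is trivial. The type $V_i$ is then determined by $W$, which is (c).
\end{proof}

\subsection{Characters of blocks}
Let $T$ be the group of elements $\exp\sum\theta_jX_j$, and put $z_j=e^{i\theta_j}$. Let $T_0\subset T$ be given by $\theta_1=0$ in the Riemannian case and by $\theta_1=\theta_2=0$ in the K\"ahler case. Write $Z$ for $Z_d$ or $Z^{\rm hol}_n$ respectively. For a class $\kappa=\sum\kappa_i[V_i]$ let $\kappa_W$ be its part in the block $W$, and set
\[
 \chi_W(\gamma)=\sum_{V_i\ \text{in the block}}\kappa_i\,\tr\rho_{U_i}(\gamma).
\]

\begin{Prop}\label{P:char}
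If $\chi_W$ vanishes on $T_0$, then $\kappa_W\in Z$.
\end{Prop}

\begin{proof}
In a block of kind (c), evaluation at $\gamma=1$ gives $\kappa_W=0$. In the other blocks $V_i$ is determined by $U_i$, so $\kappa_W$ is determined by $\chi_W$.

\emph{The Riemannian case.} Consider kind (b). Evaluation at $1$ shows that $\kappa_W=0$ for odd $d$, and that $\kappa_W$ is a multiple of $[S^+\otimes W]-[S^-\otimes W]$ for even $d$.

Consider kind (a). Put $r=\lfloor d/2\rfloor$ and $c_j=2-z_j-z_j^{-1}$. The characters of the $\Lambda^j$ span the same space as the elementary symmetric polynomials in $c_1,\dots,c_r$, including $1$. An element of this space vanishes for $c_1=0$ only if it is a multiple of $c_1\cdots c_r$. Up to sign, this product is the character of $\sum(-1)^jj\Lambda^j$ for odd $d$, and of $\sum(-1)^j\Lambda^j$ for even $d$. For even $d$ there is one more character, that of $\Lambda^r_+-\Lambda^r_-$. It is a multiple of $\prod\sin\theta_j$ and vanishes on $T_0$. The last two classes belong to the de Rham and signature operators, which are twisted Dirac operators, so they lie in $Z_d$.

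\emph{The K\"ahler case.} Consider kind (b), and let $\kappa_j$ be the coefficient of the summand of $S$ containing $\Lambda^{0,j}$. Up to a nowhere vanishing factor, $\chi_W=\sum\kappa_j\mathsf e_j(z)$, where $\mathsf e_j$ are the elementary symmetric polynomials. Setting $z_1=z_2=1$ gives
\[
 \kappa_j+2\kappa_{j+1}+\kappa_{j+2}=0,\qquad 0\le j\le n-2 .
\]
Hence $(-1)^j\kappa_j$ is an affine function of $j$, and $\kappa_W\in Z_n^{\rm hol}$.

Consider kind (a). Here $\chi_W$ is a symmetric Laurent polynomial with exponents in $\{0,\pm1\}$. Put $u_j=z_j-1$ and $v_j=z_j^{-1}-1$. Expand $\chi_W$ in the symmetrized products $f_1\cdots f_n$ with $f_j\in\{1,u_j,v_j\}$. It vanishes for $z_1=z_2=1$ exactly when only products with at most one factor $1$ occur. Now consider
\[
 F(s,t)=\prod_j(1-sz_j)(1+tz_j^{-1})=\prod_j\big((1-s)(1+t)-su_j+tv_j\big).
\]
The coefficients of the powers of $t$ in $F(1,t)$ span the symmetrized products with no factor $1$. Modulo these,
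\[
 \partial_sF(1,t)=-(1+t)\sum_j\prod_{l\ne j}(tv_l-u_l),
\]
whose coefficients span those with exactly one such factor. The coefficients of $F(1,t)$ and $\partial_sF(1,t)$ are the characters of $\sum_j(-1)^j\Lambda^{l,j}$ and $\sum_j(-1)^jj\Lambda^{l,j}$. These classes lie in $Z_n^{\rm hol}$, since the Hodge Laplacian is twice the Dolbeault Laplacian.
\end{proof}

\section{The Higher Variations of the Determinant}\label{S:var}

In this section we turn locality into identities between traces of the matrices \eqref{E:A}. We assume the hypothesis of Theorem \ref{T:nonlin}, which includes those of Theorems \ref{T:main}--\ref{T:hol}. We fix $g\in\cU$, define $\kappa$ as in that theorem, and put $\hk=\kappa+\kappa^\vee$. For an expression $\mathcal E$ built from $\rho$ and $\Psi$ we write
\[
 \tr_{\hk}\mathcal E=\sum_i\hk_i\tr(\mathcal E|_{V_i}),
\]
where the $V_i$ are now the simple types occurring in $\hk$. After shrinking $\cU$ we may assume $\lambda>0$.

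Differentiating the hypothesis gives, for all $N\ge2$,
\begin{equation}\label{E:hyp}
 d^N\big(\Phi(L_{V_1},\dots)\big)_g(h_1,\dots,h_N)=0
\end{equation}
for variations with pairwise disjoint supports. In the conformal case $h_1=ug$. In the K\"ahler case all $h_j$ come from potentials with disjoint supports.

\subsection{Variations with disjoint supports}
Identify the bundles associated to $g$ and $g+h$ by means of the pointwise isometry $(1+g^{-1}h)^{-1/2}$, cf.\ \cite{BG}. In the K\"ahler case it commutes with $J$. Let $P(t)$ be the operator of type $V$ for the metric $g+\sum t_jh_j$. Then $P(t)-P(0)$ is a sum of terms, the $j$-th of which depends only on $t_j$ and has coefficients supported in $\supp h_j$. Put $Q_j=\partial_{t_j}P(0)$ and $\cG_w=(P(0)-w)^{-1}$.

\begin{Lem}\label{L:der}
The first variation $dL_V(h)$ is the integral of $h$ against a smooth density. For $N\ge2$,
\begin{equation}\label{E:der}
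 d^NL_V(h_1,\dots,h_N)=\frac{(-1)^{N-1}}{2\pi i}\oint_{|w|=\lambda}
 \sum_{\pi}\Tr\big(Q_{\pi(N)}\cG_w\cdots Q_{\pi(1)}\cG_w\big)\frac{dw}w ,
\end{equation}
where $\pi$ runs over the cyclic orders of $\{1,\dots,N\}$.
\end{Lem}

\begin{proof}
We use the standard properties of resolvents and complex powers \cite{Se,Sh}. Define $P^{-s}$ by the integral of $w^{-s}(P-w)^{-1}$ over the contour that follows an Agmon ray from infinity to the circle $|w|=\lambda$, goes around this circle and returns. Then
\[
 \partial_{t_1}L_V=\frac d{ds}\Big|_{s=0}s\,\Tr\big(Q_1P^{-1-s}\big).
\]
For a differential operator $D$, the kernel of $DP^{-1-s}$ on the diagonal is meromorphic in $s$ with smooth coefficients. This gives the first statement.

Let $t_1=0$. Let $\psi$ be equal to $1$ near $\supp h_1$ and to $0$ near the other supports. We have
\[
 \big((P(t)-w)^{-1}-\cG_w\big)\psi=-(P(t)-w)^{-1}\big(P(t)-P(0)\big)\cG_w\psi .
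\]
By pseudolocality of the resolvent this operator is smoothing, and it is $O(|w|^{-\infty})$ along the ray. Hence $\Tr(Q_1P(t)^{-1-s})-\Tr(Q_1P(0)^{-1-s})$ is entire in $s$. At $s=0$ the two integrals along the ray cancel, and we obtain
\[
 \partial_{t_1}L_V(t)-\partial_{t_1}L_V(0)=\frac1{2\pi i}\oint_{|w|=\lambda}
 \Tr\Big(Q_1\big((P(t)-w)^{-1}-\cG_w\big)\psi\Big)\frac{dw}w .
\]
Differentiating in $t_2,\dots,t_N$ gives \eqref{E:der}.
\end{proof}

\subsection{Passage to the flat space}\label{SS:flat}
Choose coordinates centered at a point of $M$ with $g(0)$ Euclidean, holomorphic in the K\"ahler case. Trivialize $E$ by a flat frame and the natural bundles by an orthonormal frame. We use three sorts of variations, each given by a compactly supported $u$ on $\RR^d$:
\begin{enumerate}
\item[(R)] $h^\varepsilon(x)=u(x/\varepsilon)$, with $u$ a symmetric $2$-tensor;
\item[(C)] $h^\varepsilon(x)=u(x/\varepsilon)g(x)$, with $u$ a function;
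\item[(K)] $h^\varepsilon(x)=h(x/\varepsilon)$, where $h=\operatorname{Hess}u+\operatorname{Hess}u(J\cdot,J\cdot)$ and $u$ is a function.
\end{enumerate}
Let $Q^0(u)$ be the corresponding first variation of $P_V$ at the Euclidean metric. Put
\[
 \alpha=\tfrac{d-2}2>0,\qquad \cG^0(y)=\text{const}\cdot(y^2)^{-\alpha},
\]
the Euclidean Green function.

Let $u_1,\dots,u_N$ have disjoint supports and let $\varepsilon\to0$. In the coordinate $x/\varepsilon$, the operators $\varepsilon^2Q_j$ converge smoothly to $Q^0(u_j)$. The resolvent $\cG_w$ is a classical pseudodifferential operator with principal symbol $|\xi|^{-2}$. Therefore
\[
 \varepsilon^{d-2}\,\cG_w(\varepsilon x,\varepsilon x')\longrightarrow\cG^0(x-x')
\]
smoothly away from the diagonal, uniformly for $|w|=\lambda$. The powers of $\varepsilon$ in \eqref{E:der} cancel, so for $N\ge2$
\begin{equation}\label{E:limit}
\begin{split}
 &\lim_{\varepsilon\to0} d^NL_V(h_1^\varepsilon,\dots,h_N^\varepsilon)\\
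 &\qquad=(-1)^{N-1}\operatorname{rank}E\,\sum_\pi\Tr\big(Q^0(u_{\pi(N)})\cG^0\cdots Q^0(u_{\pi(1)})\cG^0\big).
\end{split}
\end{equation}
For $N=1$ the limit is $0$, by the first statement of Lemma \ref{L:der}.

\subsection{The vertex}
Let $a$ be a constant tensor in case (R) and a constant scalar in cases (C) and (K). For $p,q\in\CC^d$ put
\[
 k=q-p,\qquad \mu=\tfrac12(p+q),
\]
and define $\cV(q,p;a)\in\End V$ by
\[
 Q^0(ae^{k\cdot x})\,e^{p\cdot x}=\cV(q,p;a)\,e^{q\cdot x}.
\]
It is a homogeneous polynomial in $(q,p)$, of degree $2$ in cases (R) and (C) and of degree $4$ in case (K). Let $\cN$ be the set of non-zero $p\in\CC^d$ with $p^2=0$. It is irreducible, since $d\ge3$.

\begin{Lem}\label{L:vertex}
Let $p,q\in\cN$, $\eta\in\CC^d$ and $X=k\wedge\eta$. In case {\rm(R)},
\begin{equation}\label{E:vertex}
 \cV(q,p;\eta\otimes\eta)=(\eta\cdot\mu)^2-(\eta\cdot\mu)\rho(X)+\tfrac14|X|^2-\tfrac12K_X .
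\end{equation}
In case {\rm(K)}, $\cV(q,p;1)$ is given by the same expression with $\eta=Jk$. In case {\rm(C)}, $\cV(q,p;1)$ equals
\begin{equation}\label{E:C}
 \cC(q,p)=\sum_l\cV(q,p;e_l\otimes e_l)=\tfrac{d-2}4k^2-\rho(k\wedge\mu)-\tfrac12\sum_lK_{k\wedge e_l}.
\end{equation}
In all cases $\cV_V(-p,-q;a)^t=\cV_{V^\vee}(q,p;a)$.
\end{Lem}

\begin{proof}
Consider the variation $he^{k\cdot x}$ of the Euclidean metric, with $h$ constant. The variation of the connection form in the frame $(1+g^{-1}h)^{-1/2}e_l$ is $\omega(v)=\frac12k\wedge hv$, times $e^{k\cdot x}$. Write
\[
 -\tr_g\nabla^2=-|g|^{-1/2}\nabla_a|g|^{1/2}g^{ab}\nabla_b .
\]
Using $p^2=0$ we find
\[
 \cV=h(p,q)-\tfrac12(\tr h)\,p\cdot q-\rho\big(\omega(p+q)\big)+\Psi(\dot R),
\]
where $\dot R(u,v)=(k\cdot u)\omega(v)-(k\cdot v)\omega(u)$. For $h=\eta\otimes\eta$ we have $\dot R=-\frac12R_X$. Since $p$ and $q$ are null,
\[
 k\cdot\mu=0,\qquad \mu^2=-\tfrac14k^2,\qquad p\cdot q=-\tfrac12k^2 .
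\]
This gives \eqref{E:vertex} and \eqref{E:C}. In case (K), $h=k\otimes k+Jk\otimes Jk$, and the first summand contributes nothing. Finally, the substitution $(q,p)\mapsto(-p,-q)$ fixes $k$ and changes the sign of $\mu$, which gives the last statement.
\end{proof}

\subsection{Null polygons}
The next proposition is the main analytic step.

\begin{Prop}\label{P:polygon}
Let $N\ge d+2$, and let the sorts of the $N$ variations be as allowed in \eqref{E:hyp}. For all $p_1,\dots,p_N\in\cN$ and all $a_1,\dots,a_N$,
\begin{equation}\label{E:polygon}
 \tr_{\hk}\big(\cV(p_N,p_{N-1};a_N)\cdots\cV(p_2,p_1;a_2)\,\cV(p_1,p_N;a_1)\big)=0 .
\end{equation}
\end{Prop}

\begin{proof}
\emph{Step 1: a pointwise identity.} Expand \eqref{E:hyp} by the chain rule and pass to the limit of Subsection \ref{SS:flat}. The terms containing a first variation disappear. What remains is the sum of the expressions \eqref{E:limit} with coefficients $\kappa_i$, plus products of similar expressions over partitions of $\{1,\dots,N\}$ into at least two parts, each of size at least two.

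Integrate by parts to remove all derivatives from the $u_j$. Since the $u_j$ are arbitrary, we get an identity between functions of $N$ distinct points $x_j\in\RR^d$, depending linearly on the values $a_j=u_j(x_j)$. Each term belongs to a graph on the vertices $1,\dots,N$ in which every vertex has degree two. It is a finite sum of polynomials multiplied by powers of $(x_i-x_j)^2$, where $ij$ runs over the edges of the graph.

Put $y_j=x_{j+1}-x_j$ and $\sigma_j=y_j^2$, with indices taken modulo $N$. The polygon $1,2,\dots,N$ occurs twice, once with each orientation. Up to a non-zero constant, these two terms add up to
\begin{equation}\label{E:gon}
 \mathcal T(\partial_{y_1},\dots,\partial_{y_N})\prod_j\sigma_j^{-\alpha},
\end{equation}
where the $y_j$ are treated as independent during the differentiation and
\begin{align*}
 \mathcal T(p)={}&\tr_\kappa\big(\cV(p_N,p_{N-1};a_N)\cdots\cV(p_1,p_N;a_1)\big)\\
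 &+\tr_\kappa\big(\cV(-p_N,-p_1;a_1)\cdots\cV(-p_{N-1},-p_N;a_N)\big).
\end{align*}
The polynomial $\mathcal T$ is homogeneous, say of degree $D$. By the last statement of Lemma \ref{L:vertex}, its restriction to $\cN^N$ is the left hand side of \eqref{E:polygon}.

\emph{Step 2: the leading singularity.} Call a configuration $x\in(\CC^d)^N$ \emph{good} if all $y_j$ lie in $\cN$, they span $\CC^d$, and $(x_i-x_j)^2\ne0$ for non-adjacent $i\ne j$. At such a point the differentials $d\sigma_j$ are independent. Indeed, $\sum c_jd\sigma_j=0$ means that $c_jy_j$ does not depend on $j$. So the $\sigma_j$ can be included in a local coordinate system.

Continue the identity of Step 1 analytically, in the connected set where all $(x_i-x_j)^2$ are non-zero, to a neighborhood of a good configuration. Expand it there as a Laurent series in the $\sigma_j^{1/2}$. Every graph other than the polygon misses some edge $(j,j+1)$, and its term is then holomorphic in $\sigma_j$. Thus the monomials in which all exponents are negative come only from \eqref{E:gon}, and their coefficients vanish.

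Write $\mathcal T=\sum_{|\nu|=D}\mathcal T_\nu$, with $\mathcal T_\nu$ homogeneous of degree $\nu_j$ in $p_j$. For a homogeneous polynomial $f$ of degree $l$,
\[
 f(\partial_y)(y^2)^{-\alpha}=(-2)^l\,\alpha(\alpha+1)\cdots(\alpha+l-1)\,f(y)\,(y^2)^{-\alpha-l}+\dots,
\]
where the dots are polynomials times less singular powers of $y^2$. Hence the coefficient of $\prod\sigma_j^{-\alpha-\nu_j}$ in \eqref{E:gon} is a non-zero multiple of $\mathcal T_\nu(y)$. So $\mathcal T_\nu(y)=0$ for all $\nu$, and
\[
 \mathcal T(t_1y_1,\dots,t_Ny_N)=0\qquad\text{for all }t_j\in\CC .
\]

\emph{Step 3: density.} Consider the pairs $(p,s)\in\cN^N\times\CC^N$ such that the $p_j$ span $\CC^d$ and $\sum s_jp_j=0$. They form a vector bundle over a dense open subset of $\cN^N$, hence an irreducible variety. The vectors $y_j=s_jp_j$ are the sides of a good configuration if all $s_j\ne0$ and $(\sum_{j\in I}s_jp_j)^2\ne0$ for every cyclic interval $I$ with $2\le|I|\le N-2$.

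Each of these open conditions is non-empty. To see this, take $v,v'\in\cN$ with $v\cdot v'\ne0$. Put $p_j=v,v'$ and $s_j=1$ at any two places in $I$, and put $p_j=v,v'$ and $s_j=-1$ at two places outside $I$. At the other $N-4\ge d-2$ places put $s_j=0$ and choose the $p_j$ to complete a spanning set. By irreducibility all the conditions hold together on a dense open set. Therefore $\mathcal T$ vanishes on a dense subset of $\cN^N$, hence everywhere on it.
\end{proof}

\subsection{From polygons to group elements}
Let $\cN'=\cN$ in the Riemannian case. In the K\"ahler case let $\cN'\subset\cN$ consist of the vectors whose $(1,0)$ and $(0,1)$ components are both non-zero. The set $\cN'$ is $G$-invariant. For $p\in\cN'$ the holomorphic function $X\mapsto(Xp)^2$ on the connected manifold $\frX$ is not identically zero.

\begin{Prop}\label{P:traces}
Let $b\in\frB$, $\gamma\in G$ and $p,q\in\cN'$.
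\begin{enumerate}
\item[(i)] In the setting of Theorem \ref{T:main} or \ref{T:hol}, $\ \tr_{\hk}\big(\rho(\gamma)b\big)=0$ if $\gamma p=p$.
\item[(ii)] In the setting of Theorem \ref{T:conf}, $\ \tr_{\hk}\big(\rho(\gamma)b\,\cC(q,p)\big)=0$ if $\gamma q=p$.
\end{enumerate}
\end{Prop}

\begin{proof}
We first identify the matrices $A(X,\theta)$ with vertices. Let $X\in\frX$, $p\in\cN'$ and $q=e^{\theta X}p$. Then
\[
 k^2=4\sin^2\tfrac\theta2\,(Xp)^2 .
\]
Call the step from $p$ to $q$ \emph{non-degenerate} if $k^2\ne0$. In this case put $\eta=Xk/k^2$. Then $k\wedge\eta=X$. Since $X\mu=\frac12\cot\frac\theta2\cdot k$, we also have $\eta\cdot\mu=-\frac12\cot\frac\theta2$. So \eqref{E:vertex} becomes
\begin{equation}\label{E:AV}
 4\sin^2\tfrac\theta2\cdot\cV(q,p;\eta\otimes\eta)=A(X,\theta).
\end{equation}
In the K\"ahler case $Xk=Jk$, so $A(X,\theta)$ is a multiple of $\cV(q,p;1)$.

For a word $w=\big((X^1,\theta^1),\dots,(X^N,\theta^N)\big)$ put
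\[
 A_w=A(X^N,\theta^N)\cdots A(X^1,\theta^1),\qquad \gamma_w=e^{\theta^NX^N}\cdots e^{\theta^1X^1}.
\]
To treat both statements at once, set $q=p$ and $\mathcal E=1$ in (i), and $\mathcal E=\cC(q,p)$ in (ii). We claim that
\begin{equation}\label{E:word}
 \tr_{\hk}(A_w\mathcal E)=0\qquad\text{whenever }\gamma_wq=p .
\end{equation}
The word $w$ moves $q$ to $p$ in $N$ steps. If $N\ge d+2$ and all steps are non-degenerate, then \eqref{E:word} follows from \eqref{E:polygon} and \eqref{E:AV}.

In general, add letters with $\theta=0$ until $N\ge d+2$. Then perturb the letters one after another so that all steps become non-degenerate, and call the new word $w'$. Fix a basis $Y^1,\dots,Y^l\in\frX$ of $\frg$ with all $(Y^ap)^2\ne0$. We can write $\gamma_w\gamma_{w'}^{-1}=\prod_a e^{t_aY^a}$ with small $t_a$. Append to $w'$ the letters $(Y^a,t_a)$ with $t_a\ne0$. The new steps start near $p$, so they are non-degenerate. The resulting word has group element $\gamma_w$, and its matrix tends to $A_w$ as the perturbation tends to zero. This proves \eqref{E:word}.

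The word consisting of $\nu$ copies of $(X,\theta/\nu)$ has group element $e^{\theta X}$, and
\[
 A(X,\theta/\nu)^\nu\longrightarrow\rho(e^{\theta X})\qquad\text{as }\nu\to\infty .
\]
The elements $e^{\theta X}$ generate $G$. Hence, for any product $b$ of matrices $B(X,\theta)$, the matrix $\rho(\gamma)b$ is a limit of matrices $A_w$ with $\gamma_w=\gamma$. The proposition now follows from \eqref{E:word} by linearity.
\end{proof}

\section{The Ray--Singer and the Holomorphic Torsions}\label{S:torsions}

In this section we prove Theorems \ref{T:main} and \ref{T:hol}, together with the corresponding cases of Theorem \ref{T:nonlin}.

Apply Section \ref{S:fd} to the class $\hk$. The group $T_0$ fixes a vector of $\cN'$, namely $e_1+ie_2$ in the Riemannian case and $(e_1-ie_2)+(e_3+ie_4)$ in the K\"ahler case. Let $\gamma\in T_0$ and fix a block $W$. By Lemma \ref{L:blocks} there is $b\in\frB$ that equals $\rho_W(\gamma)^{-1}$ on $W$ and vanishes on the other simple modules. Proposition \ref{P:traces}(i) gives
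\[
 0=\tr_{\hk}\big(\rho(\gamma)b\big)=\dim W\cdot\chi_W(\gamma).
\]
By Proposition \ref{P:char}, $\hk_W\in Z$. Summing over the blocks, $\hk\in Z$. \qed

\begin{Rem}
The proof explains where the exponents in \eqref{E:RS} come from. On differential forms $A(X,\theta)$ is the rotation $\rho(e^{\theta X})$ itself. For $d$ odd, the character of $\sum(-1)^jj\Lambda^j$ at $\gamma$ is, up to sign, the determinant of $1-\gamma$ on the hyperplane orthogonal to the axis of $\gamma$. It vanishes exactly when $\gamma$ fixes a null vector.
\end{Rem}

\section{Conformal Anomalies}\label{S:conformal}

In this section we prove Theorem \ref{T:conf} and the remaining case of Theorem \ref{T:nonlin}. We show that each $\hk_W$ lies in the span described in Theorem \ref{T:conf}.

\subsection{Blocks with non-trivial $\rho_W$}
Let $p=e_1+ie_2$ and let $G_p$ be its stabilizer. The nilpotent radical $\mathfrak n$ of its Lie algebra consists of the elements $a\wedge p$ with $a\cdot p=0$. Given such an $a$, choose a curve $q(t)=p+ta+O(t^2)$ in $\cN$. By \eqref{E:C},
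\[
 \cC(q(t),p)=-t\,\rho(a\wedge p)+O(t^2).
\]
Given $\gamma\in G_p$, choose $\gamma_t\to\gamma$ with $\gamma_tq(t)=p$. Divide the identity of Proposition \ref{P:traces}(ii) by $t$ and let $t\to0$. As $\rho(G)$ normalizes $\frB$, we obtain
\[
 \tr_{\hk}\big(b\,\rho(\gamma)\rho(X)\big)=0,\qquad b\in\frB,\quad \gamma\in G_p,\quad X\in\mathfrak n .
\]
The algebra $\mathfrak n$ acts trivially on the composition factors of any representation of $G_p$. Hence $\tr\big(\rho_{U_i}(\gamma)\rho_{U_i}(X)\big)=0$. Taking $b\in\End W$, we get
\[
 \chi_W(\gamma)\,\tr\big(b\,\rho_W(\gamma)\rho_W(X)\big)=0 .
\]
The ideal generated by $\mathfrak n$ is all of $\frg$. So if $\rho_W$ is non-trivial, then $\rho_W(X)\ne0$ for some $X\in\mathfrak n$. It follows that $\chi_W$ vanishes on $G_p\supset T_0$, and $\hk_W\in Z_d$ by Proposition \ref{P:char}.

\subsection{Spinors and scalars}
Now let $\rho_W$ be trivial. Then $B(X,\theta)|_W$ does not depend on $X\in\frX$. For fixed $X$ these matrices commute with each other, so $W=\CC$. Taking for $b$ the idempotent of the block, we get
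\begin{equation}\label{E:blockC}
 \tr_{\hk_W}\big(\rho(\gamma)\,\cC(q,p)\big)=0\qquad\text{whenever }\gamma q=p .
\end{equation}

If the block is of kind (b), then $\hk_W$ is a multiple of $[S]$ or a combination of $[S^+]$ and $[S^-]$. So it lies in $\CC[S]+Z_d$.

If the block is of kind (c), it consists of one scalar type, with $\Psi=\xi\Scal$ for some $\xi\in\CC$. Then $K_X=2\xi|X|^2$ and
\[
 \cC(q,p)=\Big(\frac{d-2}4-(d-1)\xi\Big)k^2 .
\]
By \eqref{E:blockC}, either $\hk_W=0$ or $\xi=\frac{d-2}{4(d-1)}$. In the second case the type is $Y$.

\subsection{Differential forms}
It remains to treat kind (a), where $K_X=-\rho(X)^2$. Take
\[
 p=-e_1+ie_2,\qquad q=e_1+ie_2,
\]
so that $k=2e_1$ and $\mu=ie_2$. Let $r_l$ be the reflection in the hyperplane $e_l^\perp$. By \eqref{E:vertex}, the term $l=1$ of \eqref{E:C} is zero. The terms with $l\ge3$ are
\[
 1+2\rho(e_1\wedge e_l)^2=\rho(r_1r_l).
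\]
The term $l=2$ is $2\rho(X_1)^2-2i\rho(X_1)$, a multiple of the projection onto the eigenspace $\rho(X_1)=-i$.

Let $O(d-2)$ act on $e_3,\dots,e_d$, and let $\gamma'\in O(d-2)$ have determinant $-1$. Then $\gamma=r_1\gamma'\in SO(d)$ maps $q$ to $p$. It interchanges the eigenspaces $\rho(X_1)=\pm i$, so the term $l=2$ does not contribute to the trace. Thus \eqref{E:blockC} becomes
\begin{equation}\label{E:refl}
 \sum_{l=3}^d\chi_W(\gamma'r_l)=0 .
\end{equation}

Let $\phi_j$ be the character of $O(d-2)$ on $\Lambda^j\CC^{d-2}$. On $SO(d-2)$ we can write
\[
 \chi_W=\sum_{j=0}^{d-2}n_j\phi_j,\qquad n_j=n_{d-2-j}.
\]
Here we use that $\phi_j=\phi_{d-2-j}$ on $SO(d-2)$. We also use that, for even $d$, the two halves $\Lambda^{d/2}_\pm$ are interchanged by $r_1$ and so have the same restriction to $SO(d-2)$.

The operator $\sum_{l\ge3}r_l$ acts on $\Lambda^j\CC^{d-2}$ as the scalar $d-2-2j$. So \eqref{E:refl} says that
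\[
 \sum_j(d-2-2j)\,n_j\,\phi_j
\]
vanishes on the elements of determinant $-1$. It also vanishes on $SO(d-2)$, because its coefficients change sign under $j\mapsto d-2-j$. The $\phi_j$ are characters of pairwise inequivalent irreducible representations of $O(d-2)$. Hence $n_j=0$ unless $2j=d-2$.

If $d$ is odd, then $\chi_W$ vanishes on $T_0$, and $\hk_W\in Z_d$ by Proposition \ref{P:char}. Let $d$ be even. On $SO(d-2)$ we have the identity of characters
\[
 (1-t)^{-2}\sum_j(-t)^j\Lambda^j\CC^d=\sum_j(-t)^j\phi_j .
\]
Comparing the coefficients of $t^{d/2-1}$ shows that the character of $H$ restricts to $(-1)^{d/2-1}\phi_{d/2-1}$. So, after subtracting a multiple of $H$ from $\hk_W$, its character vanishes on $T_0$. The computation for kind (a) in Proposition \ref{P:char} then gives $\hk_W\in\CC H+Z_d$. This completes the proof of Theorems \ref{T:conf} and \ref{T:nonlin}. \qed

\end{document}
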